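\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\fR}{\mathfrak R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Hamiltonian and recursion operators for the discrete Kaup--Kupershmidt lattices of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct a recursion operator and a Hamiltonian operator for every member of the Mikhailov--Novikov--Wang family of discrete Kaup--Kupershmidt lattices, and for a larger family labelled by two coprime integers. Both operators come from one ordered product of $2\times2$ matrices. We prove that the recursion operator is Nijenhuis and generates a local, commuting, bi-Hamiltonian hierarchy. We also prove that, apart from the discrete modified KdV equation, none of these lattices has a local Hamiltonian structure.
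\end{abstract}

\section{Introduction}

Mikhailov, Novikov and Wang \cite{MNW} discovered the integrable lattices
\begin{equation}\label{mnw}
u_t=w^2\Bigl(u_p\prod_{k=1}^{p-1}w_k-u_{-p}\prod_{k=1}^{p-1}w_{-k}\Bigr),\qquad w=\sqrt{1+u^2},\quad p\in\mathbb N .
\end{equation}
Here $u=u(n,t)$, $\cS$ is the shift $n\mapsto n+1$, and $u_j=\cS^j(u)$, $w_j=\cS^j(w)$. These equations deform the modified Narita--Itoh--Bogoyavlensky lattices, and their spectral problem is
\begin{equation}\label{scalar}
(uw_1\cS-u_1)\cS^{p-1}\chi=\lambda\,(u-u_1w\cS^{-1})\chi .
\end{equation}
The case $p=1$ is the discrete modified KdV equation. The case $p=2$ appeared in the classification \cite{GYL}, and its Lax pair is due to Garifullin and Yamilov \cite{GY}. For $p\ge2$ the lattices have the Kaup--Kupershmidt equation as a continuum limit \cite{GY,PW}.

For $p=2$, Peroni and Wang \cite{PW} found a recursion operator and a Hamiltonian operator, and verified the Nijenhuis and Jacobi identities by computer algebra. They report computing recursion operators for $p=3,4$ as well, and leave two problems open. The first is to find a formula for general $p$, like Wang's product formula for the Narita--Itoh--Bogoyavlensky lattice \cite{W}. The second is to prove that the recursion operator produces local symmetries, which was open even for $p=2$.

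We solve both problems, for a family that depends on two coprime positive integers $p,q$ and reduces to \eqref{mnw} when $q=1$. Put $\ell=pq$ and $D=\diag(\cS,\cS^{-1})$. For $0<d<m$ let
\begin{equation}\label{T}
T_{d,m}=\begin{pmatrix}w&0\\0&w\end{pmatrix}+\begin{pmatrix}u\\-u\cS^{m-d}\end{pmatrix}(w_d\cS^m-w)^{-1}\begin{pmatrix}u&\cS^du\end{pmatrix}.
\end{equation}
For $0<s<\ell$ let $T^{[s]}=T_{s\bmod p,\,p}$ if $q\mid s$, let $T^{[s]}=T_{s\bmod q,\,q}$ if $p\mid s$, and let $T^{[s]}=1$ otherwise. Define
\begin{gather}
\cM=D\,T^{[\ell-1]}D\cdots D\,T^{[1]}D,\qquad
J=u\,\frac{\cS^{p+q}-1}{(\cS^p-1)(\cS^q-1)}\,u,\label{M}\\
\cH=\begin{pmatrix}1&1\end{pmatrix}\cM\begin{pmatrix}1\\-1\end{pmatrix},\qquad
\fR=\begin{pmatrix}1&1\end{pmatrix}\cM\begin{pmatrix}1+J\\1-J\end{pmatrix}.\label{HR}
\end{gather}
These operators are written in the variable $\theta=\arctan u$. In the variable $u$ they become $w^2\cH w^2$ and $w^2\fR w^{-2}$. The lattice attached to $(p,q)$ is
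\begin{equation}\label{eq}
\theta_t=\cH(u)=\cH\,\delta_\theta\ln w .
\end{equation}
For $q=1$ this is \eqref{mnw}, and $\cM=DT_{p-1,p}D\cdots DT_{1,p}D$. In particular, for $p=2$,
\[
\cM=\begin{pmatrix}\cS w\cS&0\\0&\cS^{-1}w\cS^{-1}\end{pmatrix}+\begin{pmatrix}u_1\\-\cS^{-1}u\end{pmatrix}(\cS w-w\cS^{-1})^{-1}\begin{pmatrix}u\cS&u_1\end{pmatrix},
\]
and \eqref{HR} gives exactly the operators of \cite{PW}. We have not found the lattices with $p,q\ge2$ in the literature. They are analogous to the two-parameter discrete Sawada--Kotera lattices of Adler and Postnikov \cite{AP}. The simplest, with $(p,q)=(3,2)$, is
\begin{equation}\label{32}
u_t=w^2(1-\mathcal T)\bigl(w_2w_3w_4u_6+u_1w_2u_3u_4+u_{-1}w_1u_2u_3\bigr),
\end{equation}
where $\mathcal T$ replaces every subscript $j$ by $-j$.

In Section \ref{s3} we derive $\fR$ and $\cH$ from a matrix Lax representation and prove that $\fR$ generates local flows (Theorem \ref{local}). In Section \ref{s4} we prove that $\varphi(\fR)\cH$ is Hamiltonian for every rational function $\varphi$ (Theorem \ref{ham}). It follows that $\fR$ is a Nijenhuis recursion operator and that the flows commute. Theorem \ref{nolocal} shows that a nonlocal Hamiltonian operator is unavoidable when $pq>1$. No proof uses computer algebra. The necessary definitions are collected in Section \ref{s2}.

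\section{Basic definitions}\label{s2}

We use the theory of rational difference operators of Carpentier, Mikhailov and Wang \cite{CMW1,CMW2}. From now on a subscript denotes a shift only on $u$, $w$ and $\theta$.

Let $\cA=\C[u_j,w_j^{\pm1}:j\in\Z]$, where $u_j=\tan\theta_j$ and $w_j=\sec\theta_j$. Let $\cA_0$ be the ideal of functions vanishing at $\theta=0$. The fraction field $\cF$ of $\cA$ is the field of rational functions of the $\tan(\theta_j/2)$. For $a,x\in\cF$ write
\[
a_*=\sum_j\frac{\partial a}{\partial\theta_j}\cS^j,\qquad \partial_xa=a_*x,\qquad [x,a]=a_*x-x_*a,\qquad \delta_\theta a=a_*^\dagger(1).
\]
The class of $a$ modulo $(\cS-1)\cF$ is $\int a$. The pairing $\int ab$ is nondegenerate.

Difference operators over $\cF$ form a left and right Euclidean domain. Its skew field of fractions $\cQ$ lies in $\cF((\cS^{-1}))$, and finitely many elements of $\cQ$ always have a common right denominator. For $R\in\cQ$, we write $R_*[x]$ for the result of applying $\partial_x$ to the coefficients. We call $R$ a \emph{recursion operator} of $\theta_t=K$ if $R_*[K]=[K_*,R]$.

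Let $R=AB^{-1}$ be a minimal fraction. As in \cite{CMW2}, the relation $y=Rx$ between elements of $\cF$ means that $y=Ac$ and $x=Bc$ for some $c\in\cF$.

There is a convenient way to establish such relations. Let $\cV$ be the space of functions $F(\theta,n)$ of a site $n$ and a finitely supported real sequence $\theta$ with $|\theta_j|<\pi/2$, which for each $\theta$ vanish for $n\ll0$. Then $\cA_0\subset\cV$. The ring $\cA((\cS^{-1}))$ acts on $\cV$, because every sum involved is finite.

\begin{lemma}\label{graph}
Let $R=AB^{-1}=\tilde B^{-1}\tilde A$ be minimal right and left fractions.
\begin{enumerate}
\item[(a)] For $x,y\in\cF$, we have $y=Rx$ if and only if $\tilde By=\tilde Ax$.
\item[(b)] If $R\in\cA((\cS^{-1}))$, $x,y\in\cA_0$, and $y=Rx$ holds in $\cV$, then it holds in $\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
The direct implication in (a) is clear. For the converse, choose difference operators with $C_1A+C_2B=1$ and $\tilde BC_3-\tilde AC_4=1$. The product
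\[
\begin{pmatrix}C_1&C_2\\\tilde B&-\tilde A\end{pmatrix}\begin{pmatrix}A&C_3\\B&C_4\end{pmatrix}
\]
is unitriangular, so its first factor is an invertible matrix difference operator. If $\tilde By=\tilde Ax$ and $c=C_1y+C_2x$, this factor annihilates $(y-Ac,x-Bc)^T$. This proves (a).

For (b), clear denominators so that $\tilde A$ and $\tilde B$ have coefficients in $\cA$. Then $\tilde By=\tilde BRx=\tilde Ax$, and (a) applies.
\end{proof}

A skew-symmetric operator with minimal fraction $H=AB^{-1}$ is \emph{Hamiltonian} \cite{CMW2,PW} if there is a bidifference operator $\omega$ such that
\begin{align*}
\mathsf P(a,b)&:=A_*[Aa]b-A_*[Ab]a=A\,\omega(a,b),\\
\mathsf Q(a,b)&:=B_*[Aa]b-B_*[Ab]a+B_*(a)^\dagger Ab+A_*(a)^\dagger Bb=B\,\omega(a,b).
\end{align*}
Here $B_*(a)$ is the operator $x\mapsto B_*[x]a$. Two Hamiltonian operators are \emph{compatible} if all their linear combinations are Hamiltonian. In that case their ratio is the ratio of a pre-Hamiltonian pair \cite[Theorem 5]{CMW2}, and hence is a Nijenhuis operator \cite[Theorem 3]{CMW1}.

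We shall check the Hamiltonian property in the form used for Dirac structures \cite{C,Do}. For pairs $\pi_i=(x_i,\xi_i)\in\cF^2$ put
\begin{equation}\label{forms}
(\pi_1,\pi_2)=\int(x_1\xi_2+x_2\xi_1),\qquad
\tau(\pi_1,\pi_2,\pi_3)=\sum_{\rm cyc}\int\bigl(x_3\,\partial_{x_1}\xi_2+\xi_3\,\partial_{x_1}x_2\bigr).
\end{equation}

\begin{lemma}\label{dirac}
Let $H=AB^{-1}$, not necessarily minimal, and let $\pi_a=(Aa,Ba)$.
\begin{enumerate}
\item[(a)] $H$ is Hamiltonian if and only if both forms \eqref{forms} vanish on the pairs $\pi_a$, $a\in\cF$.
\item[(b)] If $H$ is Hamiltonian and $K=H\zeta$ with $\zeta_*=\zeta_*^\dagger$, then $H_*[K]=K_*H+HK_*^\dagger$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first form vanishes exactly when $A^\dagger B+B^\dagger A=0$, that is, when $H$ is skew-symmetric. Assume this. Then the derivatives of $a,b,c$ cancel in $\tau(\pi_a,\pi_b,\pi_c)$. Differentiating $A^\dagger B+B^\dagger A=0$ along $Ab$ and using the result in the second term of the cyclic sum, we get
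\[
\tau(\pi_a,\pi_b,\pi_c)=\int c\,\mathsf B(a,b),\qquad \mathsf B=B^\dagger\mathsf P+A^\dagger\mathsf Q .
\]
Replacing $(A,B)$ by $(AC,BC)$ replaces $\mathsf B(a,b)$ by $C^\dagger\mathsf B(Ca,Cb)$. This does not affect whether it vanishes, since difference operators form a domain. So we may take the fraction minimal. Then $H=-(B^\dagger)^{-1}A^\dagger$ is a minimal left fraction. By Lemma \ref{graph}(a), $\mathsf B=0$ if and only if $(\mathsf P,\mathsf Q)=(A\omega,B\omega)$, with $\omega=C_1\mathsf P+C_2\mathsf Q$.

(b) Take the fraction minimal, so that $\pi=(K,\zeta)$ is one of the pairs. In $\tau(\pi,\pi_a,\pi_b)=0$, use $\partial_{Aa}(\pi,\pi_b)=0$ to move the derivative along $Aa$ onto $\pi$. The terms with $\zeta_*$ cancel. What remains is
\[
0=A^\dagger B_*[K]+B^\dagger A_*[K]-B^\dagger K_*A+A^\dagger K_*^\dagger B=B^\dagger\bigl(H_*[K]-K_*H-HK_*^\dagger\bigr)B.\qedhere
\]
\end{proof}

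We call $\Omega\in\cQ$ \emph{symplectic} if the forms \eqref{forms} vanish on the pairs $(Ca,\Omega Ca)$, where $C$ is a right denominator of $\Omega$. By Lemma \ref{dirac}, a nonzero $\Omega$ is symplectic if and only if $\Omega^{-1}$ is Hamiltonian. Symplectic operators form a vector space, because the forms \eqref{forms} are linear in $(\xi_1,\xi_2,\xi_3)$.

\section{Construction of the recursion operator}\label{s3}

We obtain $\fR$ by eliminating the unknowns from the zero curvature equation, in the spirit of \cite{GKS,W,PW}. The elimination can be done for all $p,q$ at once if the Lax matrix is written as a rotation followed by a weighted permutation.

Take a basis $e_i$ ($i\in\Z/q$), $e_{\bar\jmath}$ ($j\in\Z/p$) of $\C^{q+p}$, and put
\[
\Lambda e_i=e_{i-1},\quad \Lambda e_{\bar\jmath}=z\,e_{\overline{j-1}},\quad
E=e_0e_{\bar0}^T-e_{\bar0}e_0^T,\quad G=e^{\theta E},\quad U=\Lambda G .
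\]
Let $\phi$ and $\psi$ be the components $0$ and $\bar0$ of a solution of $\cS\Psi=U\Psi$. They satisfy
\[
w\,\cS^q\phi=\phi+u\psi,\qquad w\,\cS^p\psi=z^p(\psi-u\phi).
\]
For $q=1$, eliminating $\phi$ gives \eqref{scalar} with $\chi=\cS\psi$ and $\lambda=z^p$. We write $\nu=z^\ell$ and $\mu=\nu+\nu^{-1}$.

With $\theta_t=x$, the zero curvature equation $U_t=\cS(V)U-UV$ becomes
\begin{equation}\label{Z}
\cS(V)=\Lambda W\Lambda^{-1},\qquad W=GVG^{-1}+xE .
\end{equation}
We call the submatrix in the rows and columns $0,\bar0$ the \emph{corner}. Denote the corner of $V$ by $\left(\begin{smallmatrix}\alpha&f\\g&\beta\end{smallmatrix}\right)$, and put $\hat f=W_{0\bar0}$, $\hat g=W_{\bar00}$.

System \eqref{Z} is linear in $(V,x)$, and we use it in two settings. In the first, $z\in\C\setminus\{0\}$ and the unknowns lie in $\cQ$. In the second, $x=0$ and $V$ is a series in $z^{-1}$ over $\cA$ whose off-diagonal entries have coefficients in $\cA_0$. There $\cM$ acts coefficientwise through $\cV$. Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\diag(1,-1)$.

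\begin{lemma}\label{elim}
We have $\cM\sigma_1\cM=\sigma_1$. In both settings, a solution of \eqref{Z} satisfies
\begin{gather}
\begin{pmatrix}\hat f\\g\end{pmatrix}=\nu\,\cM\begin{pmatrix}f\\\hat g\end{pmatrix},\label{tr}\\
\hat f+g-x=f+\hat g+x=:\eta,\qquad(\cS^q-1)\alpha=u\eta=-(\cS^p-1)\beta,\label{c1}\\
f+g-\hat f-\hat g=u\bigl((\cS^q+1)\alpha-(\cS^p+1)\beta\bigr).\label{c2}
\end{gather}
\end{lemma}
\begin{proof}
The first equation in \eqref{Z} says that each entry of $W$ is the shift of the entry of $V$ with both indices lowered by one. In the upper right block there is an extra factor $z$, and in the lower left block a factor $z^{-1}$. The second equation gives $W=V$ outside the rows and columns $0,\bar0$.

Since $p$ and $q$ are coprime, the entries of the two off-diagonal blocks can be listed as
\[
f_s=V_{s,\bar s},\qquad g_s=V_{\overline{-s},-s},\qquad s\in\Z/\ell .
\]
Let $\hat f_s,\hat g_s$ be the same entries of $W$. Then
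\begin{equation}\label{step}
(\hat f_{s+1},g_{s+1})^T=zD\,(f_s,\hat g_s)^T .
\end{equation}
We claim that
\begin{equation}\label{claim}
(f_s,\hat g_s)^T=T^{[s]}(\hat f_s,g_s)^T,\qquad 0<s<\ell .
\end{equation}
This is clear if neither $p$ nor $q$ divides $s$.

If $q\mid s$, put $m=p$, $d=s\bmod p$, $y=V_{\bar0,\bar d}$ and $y'=V_{\overline{-d},\bar0}$. Both $y$ and $y'$ lie on one cyclic diagonal of the lower right block. Following that diagonal gives $W_{\bar0,\bar d}=\cS^dy'$ and $W_{\overline{-d},\bar0}=\cS^{m-d}y$. The second equation in \eqref{Z} therefore yields
\begin{equation}\label{four}
\begin{aligned}
w\hat f_s&=f_s+uy,&\qquad w\,\cS^dy'&=y-uf_s,\\
w\hat g_s&=g_s+uy',& w\,\cS^{m-d}y&=y'-ug_s .
\end{aligned}
\end{equation}
If $p\mid s$, the same equations hold with $m=q$, $d=s\bmod q$, $y=-V_{d,0}$ and $y'=-V_{0,-d}$. System \eqref{four} is equivalent to $y'=w\cS^{m-d}y+ug_s$ together with
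\begin{equation}\label{solved}
f_s=w\hat f_s-uy,\quad \hat g_s=wg_s+u\cS^{m-d}y,\quad (w_d\cS^m-w)y=-u\hat f_s-\cS^d(ug_s).
\end{equation}
This proves \eqref{claim}. Composing \eqref{step} and \eqref{claim} around $\Z/\ell$ gives \eqref{tr}.

Over $\cQ$, system \eqref{four} has a unique solution for any given $(\hat f_s,g_s)$. It is also invariant under the exchange $(f_s,\hat f_s,y,d)\leftrightarrow(g_s,\hat g_s,y',m-d)$. Hence $T_{m-d,m}\sigma_1T_{d,m}=\sigma_1$, that is, $T^{[\ell-s]}\sigma_1T^{[s]}=\sigma_1$. Since $D\sigma_1D=\sigma_1$, we obtain $\cM\sigma_1\cM=\sigma_1$.

Following the main diagonal gives $W_{00}=\cS^q\alpha$ and $W_{\bar0\bar0}=\cS^p\beta$. The first relation in \eqref{c1} is $\tr E(W-xE)=\tr EV$. On the corner we also have $(W-xE)(1+uE)=(1+uE)V$. The diagonal entries of this equation give the rest of \eqref{c1}, and the sum of its other two entries gives \eqref{c2}.
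\end{proof}

Note that
\begin{equation}\label{J}
J=\frac12\sum_{m\in\{p,q\}}u\,\frac{\cS^m+1}{\cS^m-1}\,u ,
\end{equation}
where the sum has two terms even if $p=q=1$. So the right-hand side of \eqref{c2} equals $2J\eta$ whenever $\cS^p-1$ and $\cS^q-1$ can be inverted on $u\eta$ to give $-\beta$ and $\alpha$.

Each $T_{d,m}$ has entries in $\cA[[\cS^{-1}]]$, and its upper left entry is $w+O(\cS^{-1})$. Therefore
\begin{equation}\label{lead}
\fR=\varrho\,\cS^\ell+\cdots,\qquad \cH=\varrho\,w_\ell^{-2}\cS^\ell+\cdots,\qquad \varrho=\prod_{i=1}^pw_{iq}\prod_{j=1}^qw_{jp}.
\end{equation}
Thus $\fR^{\pm1},\cH^{\pm1}\in\cA((\cS^{-1}))$, and $\varphi(\fR)$ is defined for every rational function $\varphi$.

Now fix $z\ne0$ and write \eqref{Z} as $U^{-1}\cS(V)U-V=xE$. The coefficient of $\cS$ in this system is invertible. So the system is invertible over $\cF((\cS^{-1}))$, and hence over $\cQ$. Let $V$ be its solution with $x=1\in\cQ$, and define
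\begin{equation}\label{Om}
\Omega_z=\xi+J,\qquad \xi=\tfrac12(f+\hat f-g-\hat g).
\end{equation}
The next theorem identifies this operator with a resolvent of $\fR$.

\begin{theorem}\label{res}
For every $z\ne0$ we have $\Omega_z=\cH^{-1}(\fR-\mu)^{-1}(\fR^2-4)$.
\end{theorem}
\begin{proof}
By \eqref{c1} and \eqref{c2},
\[
\hat f+g=\eta+1,\quad f+\hat g=\eta-1,\quad \hat f-g=\xi-J\eta,\quad f-\hat g=\xi+J\eta .
\]
Put $v_\pm=(\eta\pm1,\Omega_z)^T$ and
\[
P_1=\begin{pmatrix}1&1\\J+1&J-1\end{pmatrix},\quad P_2=\begin{pmatrix}1+J&1\\1-J&-1\end{pmatrix},\quad
\cN=P_1\cM P_2=\begin{pmatrix}\fR&\cH\\\mathcal I&\fR'\end{pmatrix},
\]
where the last equality defines $\mathcal I$ and $\fR'$. Then $v_+=P_1(\hat f,g)^T$ and $P_2v_-=2(f,\hat g)^T$. So \eqref{tr} reads $\cN v_-=2\nu^{-1}v_+$.

Multiplying out gives $P_2\sigma_3P_1=2\sigma_1$, and hence also $P_1\sigma_1P_2\sigma_3=2$. With Lemma \ref{elim} this yields $(\cN\sigma_3)^2=4$. The first row of this identity is
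\[
\cH\mathcal I=\fR^2-4,\qquad \cH\fR'=\fR\cH .
\]
The identity also turns $\cN v_-=2\nu^{-1}v_+$ into $\cN\sigma_3v_+=2\nu\sigma_3v_-$. The second rows of these two vector equations are
\[
\mathcal I(\eta-1)+\fR'\Omega_z=2\nu^{-1}\Omega_z,\qquad \mathcal I(\eta+1)-\fR'\Omega_z=-2\nu\,\Omega_z .
\]
Subtracting gives $\mathcal I=(\fR'-\mu)\Omega_z$. Multiplying on the left by $\cH$ gives $\fR^2-4=(\fR-\mu)\cH\Omega_z$.
\end{proof}

We next apply Lemma \ref{elim} to a stationary solution of \eqref{Z}. We construct it by formal block diagonalisation, a standard source of conservation laws (see, for example, \cite{HY}).

\begin{theorem}\label{local}
There are local functions $K_k\in\cA_0$ and densities $h_0=\ln w$, $h_k\in\cA$, for $k\ge1$, such that, with $K_0=K_{-1}=0$,
\begin{equation}\label{len}
\cH\,\delta_\theta h_k=K_{k+1}-K_{k-1}\quad(k\ge0),\qquad \fR K_k=K_{k+1}+K_{k-1}\quad(k\ge1).
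\end{equation}
In particular $\fR^kK_1\in\cA_0$ for all $k\ge0$. The linear part of $K_k$ is $u_{k\ell}-u_{-k\ell}$. Each equation $\theta_t=K_k$ has a zero curvature representation with the matrix $U$ and conserves every $h_j$. For $q=1$, the equation $\theta_t=K_1$ is \eqref{mnw}.
\end{theorem}
\begin{proof}
\emph{The stationary solution.} In block form, $U=\left(\begin{smallmatrix}A_1&A_2\\zA_3&zA_4\end{smallmatrix}\right)$. The block $A_4$ is invertible over $\cA$, and $A_2,A_3$ have entries in $\cA_0$. The equations
\[
\cS(X)=z^{-1}(A_1X+A_2)(A_3X+A_4)^{-1},\qquad A_4Y=-A_3+z^{-1}\cS(Y)(A_1+A_2Y)
\]
determine, order by order, unique matrices $X=O(z^{-1})$ and $Y=u\,e_{\bar0}e_0^T+O(z^{-1})$ over $\cA_0[[z^{-1}]]$. With $\Theta=\left(\begin{smallmatrix}1&X\\Y&1\end{smallmatrix}\right)$ they say that
\[
\tilde U:=\cS(\Theta)^{-1}U\Theta=\diag\bigl(A_1+A_2Y,\ z(A_3X+A_4)\bigr).
\]
Let $\Pi$ be the projector onto the second block and let $Z=\Theta\Pi\Theta^{-1}$. Then $V=Z$ solves \eqref{Z} with $x=0$, and $Z-\Pi$ has coefficients in $\cA_0$. For the rest of the proof, $f,g,\hat f,\hat g,\alpha,\beta,\eta$ refer to this solution. Their constant terms include
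\[
f=\hat g=0,\qquad \hat f=-g=u,\qquad \eta=0 .
\]

For $\epsilon^q=\epsilon'^p=1$, define the diagonal matrix $\Gamma$ by $\Gamma e_i=\epsilon^{-i}e_i$ and $\Gamma e_{\bar\jmath}=\epsilon'^{-j}e_{\bar\jmath}$. Then $\Gamma U(z)\Gamma^{-1}=\epsilon\,U(z\epsilon'/\epsilon)$. Uniqueness of $X$ and $Y$ gives
\begin{equation}\label{cov}
\Gamma\Theta(z)\Gamma^{-1}=\Theta(z\epsilon'/\epsilon),\qquad \Gamma Z(z)\Gamma^{-1}=Z(z\epsilon'/\epsilon).
\end{equation}
The ratio $\epsilon'/\epsilon$ runs over all $\ell$-th roots of unity, so the corners of $\Theta$ and $Z$ are series in $\nu^{-1}$. The coefficient of $\nu^{-k}$ in $Z$ commutes with every $\Gamma$, so it is supported on the diagonal and the corner. Define $K_k$ and $h_k$ by
\[
\eta=-\sum_{k\ge1}K_k\nu^{-k},\qquad h=\ln w-\ln(1-uX_{0\bar0})=\sum_{k\ge0}h_k\nu^{-k}.
\]

\emph{The recursion relations.} Up to an additive constant, $h=-\ln\det(A_3X+A_4)$. Since $\Pi$ commutes with $\tilde U$, for any $x$ we have
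\[
-\partial_xh=\tr(\Pi\tilde U^{-1}\partial_x\tilde U)=x\tr(ZE)+(1-\cS)\tr(\Pi\Theta^{-1}\partial_x\Theta).
\]
Hence $\delta_\theta h=-\tr(ZE)=f-g=\hat f-\hat g$.

From \eqref{tr} and $\cM\sigma_1\cM=\sigma_1$ we get
\[
\begin{pmatrix}1&1\end{pmatrix}\cM\begin{pmatrix}f\\\hat g\end{pmatrix}=\nu^{-1}\eta,\qquad
\begin{pmatrix}1&1\end{pmatrix}\cM\begin{pmatrix}g\\\hat f\end{pmatrix}=\nu\eta .
\]
The difference of these equations is $\cH\,\delta_\theta h=(\nu^{-1}-\nu)\eta$, which is the first relation in \eqref{len}.

For $k\ge1$, the coefficients of $\nu^{-k}$ in $\alpha$ and $\beta$ lie in $\cA_0$. At these orders \eqref{c1} and \eqref{c2} give $f+g=(1+J)\eta$ and $\hat f+\hat g=(1-J)\eta$. So the sum of the two equations is the second relation in \eqref{len}.

Both relations hold in $\cV$, and therefore in $\cF$ by Lemma \ref{graph}(b). The linear part of $K_k$ follows by induction, since $\fR=\cS^\ell+\cS^{-\ell}$ and $\cH=\cS^\ell-\cS^{-\ell}$ at $u=0$.

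\emph{Zero curvature.} Let $Z_+$ be the part of $\nu^kZ$ with strictly positive powers of $z$. Let $f^{(k)},\hat g^{(k)}$ be the coefficients of $\nu^{-k}$ in $f,\hat g$. Put
\[
V_k=Z_+(z)+f^{(k)}E-Z_+(z^{-1})^T,\qquad \Delta=\Lambda^{-1}\cS(V_k)\Lambda-GV_kG^{-1}.
\]
The series $\nu^kZ-V_k$ has no positive powers of $z$, and the upper right block of its constant term is zero. Since $\nu^kZ$ is stationary, $\Delta$ has no positive powers of $z$.

Both $V_k$ and $\Delta$ change sign under transposition combined with $z\mapsto z^{-1}$. So $\Delta$ is skew-symmetric and independent of $z$. By \eqref{cov} it commutes with every $\Gamma$, and hence is a multiple of $E$. Its $(\bar0,0)$ entry is $\hat g^{(k)}+f^{(k)}=-K_k$. Thus $\Delta=K_kE$, which says that $(V_k,K_k)$ solves \eqref{Z}. It follows that
\[
K_k\,\delta_\theta h=-\tr Z\bigl(U^{-1}\cS(V_k)U-V_k\bigr)=(1-\cS)\tr(ZV_k),
\]
so every $h_j$ is conserved.

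\emph{The case $q=1$.} We compute $K_1=\cH u$ by applying $\cM$ to $(u,-u)^T$ one factor at a time. Suppose that the vector reaching $T_{d,p}$ is
\[
(w_1\cdots w_{d-1}u_d,\ -w_{-1}\cdots w_{1-d}u_{-d})^T,
\]
as it is for $d=1$. Then the last equation in \eqref{solved} gives $y=0$, so $T_{d,p}$ multiplies the vector by $w$. The next factor $D$ produces the same expression with $d+1$ in place of $d$. At $d=p$, the sum of the two components is the bracket in \eqref{mnw}.
\end{proof}

For $(p,q)=(3,2)$ we have $\cM=D^2T_{1,3}DT_{1,2}DT_{2,3}D^2$. When it is applied to $(u,-u)^T$, the successive solutions $y$ of \eqref{solved} are $0$, $-u_1u_{-2}$ and $-u_1w_{-1}u_{-3}$. This gives \eqref{32}.

\section{Hamiltonian operators}\label{s4}

We prove the Jacobi identity by showing that $\Omega_z$ is symplectic and then applying Theorem \ref{res}. Symplectic forms were obtained from Lax operators by Krichever and Phong \cite{KP}. The calculation below is a lattice version of the one for group-valued moment maps \cite{AMM}. The Cartan three-form, which is the obstruction to closedness there, drops out here because $U^{-1}dU=E\,d\theta$ is proportional to a single matrix.

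\begin{theorem}\label{ham}
The operator $\varphi(\fR)\cH$ is Hamiltonian for every rational function $\varphi$. In particular, all the operators $\fR^k\cH$, $k\in\Z$, are Hamiltonian and mutually compatible.
\end{theorem}
\begin{proof}
We first show that both summands of $\Omega_z$ in \eqref{Om} are symplectic. Let $C$ be a common right denominator of the entries of $V$ and of the operators $(\cS^m-1)^{-1}u$, $m=p,q$. Let $x_1,x_2,x_3\in C\cF$, and write $\partial_i=\partial_{x_i}$.

\emph{The operator $\xi$.} By the choice of $C$, there are matrices $V_i$ over $\cF$ with
\[
\tilde V_i-V_i=x_iE,\qquad \tilde V_i:=U^{-1}\cS(V_i)U .
\]
Put $\langle A,B\rangle=-\frac12\tr AB$. The value of $\xi$ on $x_i$ is $\xi_i=\langle E,\tilde V_i+V_i\rangle$. Then
\[
x_1\xi_2+x_2\xi_1=2\langle\tilde V_1,\tilde V_2\rangle-2\langle V_1,V_2\rangle=2(\cS-1)\langle V_1,V_2\rangle ,
\]
so the first form in \eqref{forms} vanishes. Since $\partial_1\tilde V_2=U^{-1}\cS(\partial_1V_2)U+[\tilde V_2,x_1E]$, we also have
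\[
\int(x_3\partial_1\xi_2+\xi_3\partial_1x_2)=2\int\bigl(\langle\tilde V_3,\partial_1\tilde V_2\rangle-\langle V_3,\partial_1V_2\rangle\bigr)=-2\int\kappa(x_1E,\tilde V_2,\tilde V_3),
\]
where $\kappa(A,B,B')=\langle A,[B,B']\rangle$ is alternating. Expand $\kappa(V_1,V_2,V_3)$ using $V_i=\tilde V_i-x_iE$. The terms containing $E$ more than once vanish, and so
\[
\sum_{\rm cyc}\kappa(x_1E,\tilde V_2,\tilde V_3)=\kappa(\tilde V_1,\tilde V_2,\tilde V_3)-\kappa(V_1,V_2,V_3)=(\cS-1)\kappa(V_1,V_2,V_3).
\]
Hence $\tau=0$.

\emph{The operator $J$.} We treat each term of \eqref{J} separately. Write $ux_i=(\cS^m-1)\gamma_i$ with $\gamma_i\in\cF$, and put $\xi_i=u\tilde\gamma_i$, where $\tilde\gamma_i=(\cS^m+1)\gamma_i$. Then $x_1\xi_2+x_2\xi_1=2(\cS^m-1)(\gamma_1\gamma_2)$. The same identity for $\gamma_3$ and $\partial_1\gamma_2$, together with $\partial_1u=w^2x_1$, gives
\[
\int(x_3\partial_1\xi_2+\xi_3\partial_1x_2)=\int w^2x_1(x_3\tilde\gamma_2-x_2\tilde\gamma_3).
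\]
The cyclic sum of the right-hand side is zero.

\emph{Rational functions of $\fR$.} The rational functions $\varphi(y)$ for which $\cH^{-1}\varphi(\fR)$ is symplectic form a vector space. By Theorem \ref{res} and the two steps above, this space contains
\[
\frac{y^2-4}{y-\mu}=y+\mu+\frac{\mu^2-4}{y-\mu}\qquad\text{for all }\mu\in\C .
\]
Taking $\mu=\pm2$ shows that it contains $1$ and $y$. It then contains $(y-\mu)^{-1}$ for all $\mu\ne\pm2$. So it contains $\varphi_1/\varphi_2$ whenever $\varphi_2$ is a polynomial of degree $n$ with simple roots other than $\pm2$, and $\deg\varphi_1\le n$.

Fix $n$, and let $C$ now be a common right denominator of $\fR^j$ and $\cH^{-1}\fR^j$ for $0\le j\le n$. Evaluate the forms \eqref{forms} on the pairs
\[
\bigl(\varphi_2(\fR)Ca,\ \cH^{-1}\varphi_1(\fR)Ca\bigr).
\]
The results are polynomial in the coefficients of $\varphi_1$ and $\varphi_2$. They vanish on a Zariski dense set, so they vanish identically. Thus $\cH^{-1}\varphi(\fR)$ is symplectic for every rational $\varphi$. For $\varphi\ne0$, its inverse $\varphi(\fR)^{-1}\cH$ is Hamiltonian.
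\end{proof}

Put $H_k=h_k+h_{k-2}+\cdots$, the sum ending with $h_1$ or $h_0$, and put $H_{-1}=0$.

\begin{corollary}\label{cor}
The operator $\fR$ is Nijenhuis, and it is a recursion operator of every equation $\theta_t=K_k$. These equations commute and are bi-Hamiltonian:
\begin{equation}\label{bi}
K_k=\cH\,\delta_\theta H_{k-1}=\fR^{-1}\cH\,\delta_\theta(H_k+H_{k-2}),\qquad k\ge1 .
\end{equation}
\end{corollary}
\begin{proof}
By Theorem \ref{ham}, $\fR$ is the ratio of the compatible Hamiltonian operators $\cH$ and $\fR^{-1}\cH$. So it is Nijenhuis.

Relations \eqref{len} give \eqref{bi} in $\cV$, and hence in $\cF$ by Lemma \ref{graph}(b). By Lemma \ref{dirac}(b), both Hamiltonian operators satisfy $H_*[K]=K_*H+HK_*^\dagger$ for $K=K_k$. Their ratio therefore satisfies $\fR_*[K]=[K_*,\fR]$.

Since $K_j\in\cA_0$, the vector field $K_j$ is tangent to the finitely supported sequences. We may thus differentiate the second relation in \eqref{len} along it, which gives, in $\cV$,
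\[
\fR\,[K_j,K_k]=[K_j,K_{k+1}]+[K_j,K_{k-1}] .
\]
For $j=1$, induction on $k$ gives $[K_1,K_k]=0$ for all $k$. The same induction for any $j$ then gives $[K_j,K_k]=0$.
\end{proof}

For $p=q=1$ the operator $\cH=\cS-\cS^{-1}$ is local. This is the only case with a local Hamiltonian structure.

\begin{theorem}\label{nolocal}
Let $pq>1$ and $K=K_k$ with $k\ge1$. No nonzero skew-symmetric difference operator $P$ over $\cF$ satisfies $P_*[K]=K_*P+PK_*^\dagger$. In particular, the lattices \eqref{mnw} with $p\ge2$ have no local Hamiltonian operator.
\end{theorem}
\begin{proof}
We first find all $\Phi\in\cF((\cS^{-1}))$ with $\Phi_*[K]=[K_*,\Phi]$. Let $\rho\,\cS^n$ and $c\,\cS^m$ be the leading terms of $\Phi$ and $K_*$. Here $m>0$ by Theorem \ref{local}. The coefficient of $\cS^{m+n}$ gives $\cS^m(\rho)/\rho=\cS^n(c)/c$, and so
\[
(\cS^m-1)(\ln\rho)_*=(\cS^n-1)(\ln c)_* .
\]
The same relation holds for the leading term $\varrho\,\cS^\ell$ of $\fR$. Eliminating $c$ and using \eqref{lead} and $(\ln w)_*=u$, we obtain
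\[
(\ln\rho)_*\,u^{-1}=(\cS^n-1)\Bigl(\frac{\cS^p}{\cS^p-1}+\frac{\cS^q}{\cS^q-1}\Bigr).
\]
The left-hand side is a difference operator. The second factor on the right has a pole at every $p$-th and every $q$-th root of unity. Hence $\ell\mid n$.

The quotient of $\rho$ by the leading coefficient of $\fR^{n/\ell}$ is invariant under $\cS^m$, so it is a constant. Subtracting a constant multiple of $\fR^{n/\ell}$ and repeating, we find $\Phi=F(\fR)$ with $F\in\C((y^{-1}))$.

Now suppose that $P$ exists. Taking $\Phi=P\cH^{-1}$ gives $P=F(\fR)\cH$ with $F\ne0$. In particular, $P$ has coefficients in $\cA$, and we may give all the $u_j$ one constant value. At $u=0$,
\[
P=F(\cS^\ell+\cS^{-\ell})\,(\cS^\ell-\cS^{-\ell}).
\]
This is a skew-symmetric Laurent polynomial in $\cS^\ell$, so $F$ is a polynomial.

Since the operators are symmetric in $p$ and $q$, we may assume $p\ge2$. Let $\omega=e^{2\pi i/p}$, so that $\omega^q\ne1$. For a small constant $u\ne0$, the entries of $\cM$ are rational functions of $\cS$. The $p-1$ factors $T^{[s]}$ with $q\mid s$ have simple poles at $\cS=\omega$, and their residues are nonzero multiples of $(1,-\omega^{-s})^T(1,\omega^s)$. The other factors $T^{[s]}$ are regular at $\omega$ and tend to $1$ as $u\to0$.

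The coefficient of $(\cS-\omega)^{1-p}$ in $\cH$ is therefore a nonzero multiple of a product of $p$ scalars. As $u\to0$ these tend to
\[
\begin{pmatrix}1&\omega^{s+q}\end{pmatrix}\begin{pmatrix}\omega^q&0\\0&\omega^{-q}\end{pmatrix}\begin{pmatrix}1\\-\omega^{-s}\end{pmatrix}=\omega^q-1\ne0,\qquad s=0,q,\dots,(p-1)q .
\]
So $\cH$ has a pole of order exactly $p-1$ at $\omega$. The pole of $\cM$ has order at most $p-1$, and $J$ has a simple pole. Hence $\fR=(1,1)\cM(1,1)^T+\cH J$ has a pole of order $p$. Then $F(\fR)\cH$ has a pole at $\omega$ for every nonzero polynomial $F$, which is impossible for a difference operator.

The last assertion follows from Lemma \ref{dirac}(b).
\end{proof}

\section{Discussion and further work}

Formulas \eqref{M} and \eqref{HR} give a Nijenhuis recursion operator and a bi-Hamiltonian structure for all the lattices \eqref{mnw}, and for their extension \eqref{eq} to coprime pairs $(p,q)$. For $(p,q)=(2,1)$, Theorem \ref{local} settles the locality question of \cite{PW}. In the same case, Theorem \ref{ham} and Corollary \ref{cor} replace the computer verifications of that paper by proofs. Locality holds although $\fR$ contains $p+q-2$ inverses of operators with nonconstant coefficients, because on the hierarchy each inversion is performed by an entry of the stationary matrix $Z$.

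Two questions remain. The proof of Theorem \ref{nolocal} shows that any rational Hamiltonian operator of \eqref{eq} equals $F(\fR)\cH$ for a formal Laurent series $F$. We have not proved that $F$ must be rational, which would make the list in Theorem \ref{ham} complete. We have also not determined the continuum limits of the lattices with $p,q\ge2$.

\end{document}
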